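# Hermitian Matrix Exponentiation from Copies in Polylogarithmic Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherence time limits the depth of a quantum circuit, and density matrix exponentiation is a deep circuit. To apply $e^{-i\rho t}$ with error $\epsilon$, it consumes about $t^2/\epsilon$ copies of $\rho$ one after another. Variational compression has been proposed as a remedy, but it needs a description of $\rho$ and a successful optimization. This article gives an explicit ancilla-assisted circuit that needs neither. For an unknown $q$-qubit state, $|t|\ge1$ and any fixed $\gamma>0$, it uses $N=\lceil t^2/\epsilon\rceil+1$ copies, depth $O(\log^2N+\log q)$ and $O(|t|N^{1+\gamma}+qN\log N)$ gates. A simpler variant has explicit error constants and a single rotation angle. The number of copies has the optimal order, and every circuit for the task has depth $\Omega(\log N+\log q)$. The remaining gap is characterized: logarithmic depth is possible at polynomial size if and only if logarithmic-space computation has logarithmic-depth quantum circuits. The construction extends to phase estimation and, with polynomially many copies, to Hermitian matrices given as signed combinations of unknown states.

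## I. Introduction

Quantum hardware executes only a limited number of gate layers before it decoheres [1]. It is therefore useful to know which subroutines are inherently sequential, and which can exchange depth for additional qubits.

Matrix exponentiation is a basic case. Lloyd, Mohseni and Rebentrost apply $e^{-i\rho t}$ for an unknown state $\rho$ by letting the system interact briefly with each of $N$ copies [2]. This is the main step of quantum principal component analysis. The order $N=\Theta(t^2/\epsilon)$ is optimal [3], and the explicit bound has been lowered from $4t^2/\epsilon$ [4] to about $t^2/\epsilon+3t$ [5]. The depth of this circuit is proportional to $N$.

Li proposed to replace it with a shallow parameterized circuit [6]. A short evolution is compiled first, and its powers are then compressed by repeated training. The reported error is $O(t^2\epsilon_o/\epsilon_t)+O(\epsilon_t)$, where $\epsilon_t$ is a Trotter error. This assumes that every training round reaches a threshold $\epsilon_o$, which is not guaranteed, and it requires the Pauli coefficients of $\rho$. Other proposals lower the depth when only expectation values are wanted. Virtual exponentiation takes $O(t^2\log(1/\epsilon))$ sequential steps [7], and parallel signal processing divides the depth among several threads [8].

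General parallelization has known limits. Sparse Hamiltonians given by oracles cannot be fast-forwarded in parallel [9]. Every known unitary has a shallow circuit, but of size exponential in the number of qubits [10].

The closest earlier work is the port-based teleportation circuit of Anshu and Nguyen [11]. They merge many random SWAP tests into one controlled permutation, and so measure the sum of all pairwise swaps in polylogarithmic depth. They do not treat matrix exponentiation, but polylogarithmic depth for it can be deduced from their measurement and Lemma 1 below. As written, that measurement uses at least of order $N^4$ tests, each expanded into a table of $N$ entries.

In this paper the evolution is applied directly, without estimating any eigenvalue. As in [6], a short step is built and then raised to a large power. Here the powering is an exact identity, and all its factors act at the same time. Two strategies result, with the following costs for $t\ge1$.

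| Method | Copies $N$ | Depth | Gates |
|---|---|---|---|
| Sequential [2, 5] | about $t^2/\epsilon+3t$ | $N$ partial swaps | $O(qN)$ |
| Deduced from [11] | $O(t^2/\epsilon)$ | polylogarithmic | $\Omega(N^5)$ as written |
| First strategy | at most $2t^2/\epsilon+2$ | $O(\log^2N+\log q)$ | $O(N^2\log^2N+qN\log N)$ |
| Second strategy | $\lceil t^2/\epsilon\rceil+1$ | $O(\log^2N+\log q)$ | $O(tN^{1+\gamma}+qN\log N)$ |

Since $t\le\sqrt N$, the first term in the last entry is at most $N^{3/2+\gamma}$. Lower bounds and an equivalence with logarithmic space are given in the analysis, followed by two applications. Longer proofs are in the supplementary materials.

## II. The framework

Circuits consist of arbitrary one- and two-qubit gates between any qubits, with ancillas initialized to $|0\rangle$. Measurements can be deferred, and all classical processing is included in the depth and gate counts. Error means half the diamond distance, so inputs may be entangled with a reference. Logarithms in $O(\cdot)$ are taken to be at least 1.

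Some statements also allow fan-out gates, that is, CNOT gates with arbitrarily many targets. These can be realized in constant depth by measurement and parity feed-forward [12].

*Density matrix exponentiation* uses $n=N+1$ registers of $q$ qubits. Register $0$ holds the system, and registers $1,\dots,N$ hold the copies. For a permutation $g\in S_n$, let $R(g)$ move the content of register $v$ to register $g(v)$, and extend $R$ linearly to the group algebra. With $S_{vw}$ the swap of two registers, define

$$
Y=\frac1N\sum_{v=1}^NS_{0v},\qquad Z'=\sum_{1\le v<w\le N}S_{vw},\qquad Z=Z'+NY. \tag{1}
$$

The operator $Y$ commutes with all permutations of the copies. The operator $Z$ is the sum of all transpositions, so it commutes with every permutation. It suffices to implement $e^{-itY}$, even on average.

**Lemma 1.** Let $W$ be a random unitary on the $n$ registers with $\|\mathbb EW-e^{-itY}\|\le\eta$. Applying $W$ and discarding the copies simulates $e^{-i\rho t}$ with error at most $t^2/N+2\eta$.

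The proof is in Supplement A.

*The ancilla-assisted circuit* applies many operations in one round. Let $G_1,\dots,G_m$ be subgroups of $S_n$, and let $u_j=\sum_{h\in G_j}u_j(h)\,h$ be a unitary element of the group algebra of $G_j$. Ancilla $j$ starts in the uniform superposition of the states $|g_j\rangle$, $g_j\in G_j$. The circuit has three parts.

- **Encoding.** Controlled on the ancillas, apply the single permutation $R(g_m\cdots g_1)$.
- **Parameterized layer.** On all ancillas simultaneously, apply $|g\rangle\mapsto\sum_hu_j(h)|gh^{-1}\rangle$.
- **Decoding.** Measure the ancillas, obtaining $c_1,\dots,c_m$, and apply $R(c_m\cdots c_1)^{-1}$.

**Lemma 2.** Put $\pi_0=1$ and $\pi_j=c_j\cdots c_1$. The outcomes are uniformly distributed, and the registers undergo

$$
R(\tilde u_m\cdots\tilde u_1),\qquad \tilde u_j=\pi_{j-1}^{-1}u_j\pi_{j-1}. \tag{2}
$$

In particular, if all $u_j$ equal one central unitary $u$, the circuit applies $R(u)^m$ exactly.

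*Proof.* The amplitude from $g$ to $c_j$ on ancilla $j$ is $u_j(c_j^{-1}g)$, and $\sum_g u_j(c_j^{-1}g)\,g=c_ju_j$. Before the final correction, the Kraus operator is therefore

$$
\prod_j|G_j|^{-1/2}\;R(c_mu_m\cdots c_1u_1).
$$

Since $c_ju_j\pi_{j-1}=\pi_j\tilde u_j$, induction gives $c_mu_m\cdots c_1u_1=\pi_m\tilde u_m\cdots\tilde u_1$. The correction removes $\pi_m$. What remains is a unitary times a constant independent of the outcomes. ∎

This is a form of gate teleportation [13] whose byproducts are permutations. The control by a uniform superposition over a group is that of generalized phase estimation [14]. Encoding and decoding are shallow because permutations can be multiplied in a binary tree, as in [11]. Call $(g(0),\dots,g(N))$ the *table* of $g$.

**Lemma 3.** Controlled on the tables of $m$ permutations, $R(g_m\cdots g_1)^{\pm1}$ can be applied exactly with $O(mn\log^2n+qn\log n)$ gates in depth $O(\log m\log n+\log q)$. All work qubits return to zero. With fan-out, depth $O(\log m)$ suffices at polynomial size.

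The circuits are given in Supplement B.

*The first strategy* takes each $G_j$ to consist of the identity and one transposition $\tau_j$, with $u_j=e^{-i\delta\tau_j}$. Each ancilla is then one qubit in the state $|+\rangle$. The parameterized layer is $e^{-i\delta\sigma_x}$ on every ancilla.

Let $N$ be odd, and read the labels of the copies modulo $N$. For $r\in\{1,\dots,N\}$, the matching $M_r$ pairs the system with copy $r$, and copy $r+a$ with copy $r-a$ for $1\le a\le(N-1)/2$. Every pair of registers belongs to exactly one $M_r$. Draw $r_1,\dots,r_k$ independently and uniformly, list the transpositions of $M_{r_1},\dots,M_{r_k}$ in this order, and set $\delta=t/k$.

By Lemma 2, the result is a randomized product formula, in the spirit of [15], with $k$ layers of partial swaps. The byproducts relabel the registers, but the system still meets a uniformly random copy in every layer.

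**Theorem 1.** For every real $t$, odd $N$ and $k\ge1$, the first strategy simulates $e^{-i\rho t}$ with error at most

$$
\frac{t^2}{N}+\frac{t^2}{k}. \tag{3}
$$

It has $O(kN\log^2N+qN\log N)$ gates and depth $O(\log k\log N+\log q)$. With fan-out, it has depth $O(\log k)$ and polynomial size.

The proof is in Supplement C. Taking $k=N$ to be the least odd integer at least $2t^2/\epsilon$ gives the third row of the table.

*The second strategy* takes $G_j=S_n$ and the central unitary

$$
u=\exp\!\Big(-\frac{itZ}{Nm}\Big). \tag{4}
$$

Each ancilla now holds a table. Moving its entries according to $h$ sends $|g\rangle$ to $|gh^{-1}\rangle$. The parameterized layer is thus a short evolution under the sum of all swaps of the $n$ entries. By Lemma 2, the registers undergo

$$
R(u)^m=e^{-itZ'/N}e^{-itY}. \tag{5}
$$

The left factor acts only on the copies, which are discarded.

Although $Z$ has about $N^2/2$ terms, the short step can be implemented with nearly $N$ gates. The entries are placed on a grid of constant dimension. Couplings along one more direction at a time are then generated by coherently averaging over shifts of the grid lines. A step can cover a time of order $N^{-\gamma}$, so $m$ is only slightly larger than $|t|$.

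**Theorem 2.** Fix $\gamma>0$. For all $|t|\ge1$, $0<\epsilon\le1$ and $q\ge1$, there is an explicit circuit that simulates $e^{-i\rho t}$ with error at most $\epsilon$ for every $q$-qubit state $\rho$. It uses

$$
N=\lceil t^2/\epsilon\rceil+1\ \text{ copies},\qquad \text{depth } O(\log^2N+\log q),\qquad O(|t|N^{1+\gamma}+qN\log N)\ \text{ gates}.
$$

The implied constants depend only on $\gamma$.

The proof is in Supplement D.

## III. Analysis

The two procedures are summarized below.

> **Strategy 1.** Input: the system, $N$ copies, and $t,k$.
> 1. Sample $k$ matchings, and prepare one qubit in $|+\rangle$ for each of their pairs.
> 2. Apply the ordered product of the selected transpositions as one controlled permutation.
> 3. Apply $e^{-i(t/k)\sigma_x}$ to every ancilla qubit and measure it.
> 4. Undo the permutation named by the outcomes, and output register $0$.

> **Strategy 2.** Input: the system, $N$ copies, and $t,m$.
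> 1. Prepare $m$ uniform superpositions of permutation tables.
> 2. Apply their product as one controlled permutation.
> 3. Apply the short step (4) to the entries of every table and measure them.
> 4. Undo the product of the outcomes, and output register $0$.

In both strategies the system and the copies undergo only two permutations. All dependence on $t$ lies in the ancillas, and none of the gates depends on $\rho$. When $q\ge|t|N^\gamma$, the second strategy is within a factor $O(\log N)$ of the sequential gate count. For fixed $t$ and $q$, its gate count is $O(\epsilon^{-1-\gamma})$, while $\Omega(1/\epsilon)$ copies must be read in any case [3].

The depth cannot be lowered by much.

**Theorem 3.** Let $t\ge\pi$ and $0<\epsilon\le1/4$. A circuit of one- and two-qubit gates that simulates $e^{-i\rho t}$ with error $\epsilon$ for all $\rho$ has depth at least

$$
\log_2\max\Big\{q,\ \frac{t^2}{16\pi^2\epsilon}\Big\},
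$$

whatever the number of copies and ancillas.

The dependence on $q$ in Theorem 2 is therefore optimal. The gap between $\log N$ and $\log^2N$ comes from multiplying permutations, and this step cannot be avoided. Let $\mathrm{PERM}_s$ be the problem of multiplying $s$ permutations of $s$ points, given as tables.

**Theorem 4.** Let $\Delta(s)\ge1$ be nondecreasing, with $\Delta(s^2)=O(\Delta(s))$. Either allow fan-out gates, or assume $\Delta(s)\ge\log_2s$. The following are equivalent for nonuniform circuits of size $\mathrm{poly}(s)$ and depth $O(\Delta(s))$.

1. For all $|t|\le s$ and $q\le s$, such circuits simulate $e^{-i\rho t}$ from copies of $\rho$ with error $1/s$.
2. Such circuits solve $\mathrm{PERM}_s$ with probability at least $2/3$.

Both theorems are proved in Supplement E. The decision version of $\mathrm{PERM}$ is complete for logarithmic space, $\mathsf L$, under projections [16]. Hence logarithmic depth is achievable at polynomial size exactly when $\mathsf L$ has bounded-error quantum circuits of logarithmic depth. Constant depth with fan-out is achievable exactly when $\mathsf L$ has such circuits of constant depth with fan-out. The latter would contradict the nonuniform, bounded-error form of the conjecture $\mathsf{NC}^1\not\subseteq\mathsf{QNC}^0_f$ [17].

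## IV. Applications

Phase estimation needs an evolution whose duration is controlled by a clock register. The factor $e^{-itZ'/N}$ in (5) would then reveal the clock value to the discarded copies. A second round of the circuit cancels it.

**Corollary 5.** Let $T$ be a power of two. The unitary $\sum_{z=0}^{T-1}|z\rangle\langle z|\otimes e^{-iz\rho}$ can be simulated with error $\epsilon$ at the cost stated in Theorem 2 for $t=T$.

Standard phase estimation [18] therefore resolves an eigenvalue of $\rho$ to precision $\nu$, with probability at least $2/3$, from $O(\nu^{-2})$ copies in depth $O(\log^2(1/\nu)+\log q)$. The sequential implementation of this step of principal component analysis applies of order $\nu^{-2}$ partial swaps in a row.

A Hermitian matrix with both signs is supplied, following [3], as a state

$$
\chi=|0\rangle\langle0|\otimes\omega_++|1\rangle\langle1|\otimes\omega_-,\qquad H=\omega_+-\omega_-. \tag{6}
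$$

For example, choosing $\rho_j$ with probability proportional to $|\alpha_j|$ and recording the sign of $\alpha_j$ encodes $\sum_j\alpha_j\rho_j/\sum_j|\alpha_j|$.

The sequential method reverses the interaction whenever the sign is negative. The resulting sum of swaps is not central, so the powering identity does not apply to it. Instead, $H$ can be made positive by adding an approximate projector onto the support of $\omega_++\omega_-$.

**Theorem 6.** For $t\ge1$ and $0<\epsilon\le1$, the unitary $e^{-iHt}$ can be simulated with error $\epsilon$ from $\mathrm{poly}(t/\epsilon)$ copies of $\chi$. The circuit has $q\cdot\mathrm{poly}(t/\epsilon)$ gates and depth $O(\log^2(t/\epsilon)+\log q)$.

Both applications are proved in Supplement F. They are consistent with [9], because the encoded matrices have trace norm at most one.

## V. Conclusion

Exponentiating an unknown density matrix is not a sequential task. It can be done in squared-logarithmic depth, without training, from $\lceil t^2/\epsilon\rceil+1$ copies and with $O(|t|N^{1+\gamma}+qN\log N)$ gates. Polylogarithmic depth also suffices for phase estimation and for signed combinations of states. At polynomial size, the optimal depth is that of multiplying permutations.

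The depth is bought with ancillas and all-to-all connectivity. The second strategy also has large constants, and the stated depths use asymptotically optimal sorting networks. No claim is made about present devices. Two questions remain open: whether the factor $|t|$ can be removed from the gate count at polylogarithmic depth, and whether Theorem 6 holds with $O(t^2/\epsilon)$ copies.

## Supplementary materials

### A. Proof of Lemma 1

For a real random variable $x$, the inequality $|e^{-iy}-1+iy|\le y^2/2$ gives

$$
\big|\mathbb Ee^{-itx}-e^{-it\mathbb Ex}\big|\le\tfrac12t^2\,\mathrm{Var}\,x. \tag{A1}
$$

Let $|\Psi\rangle$ purify $\rho^{\otimes N}$, and put

$$
\Phi(O)=\langle\Psi|O|\Psi\rangle=\mathrm{tr}_{1\dots N}\big[(I\otimes\rho^{\otimes N})O\big].
$$

This map does not increase the operator norm.

Write $\rho=\sum_a\lambda_a|a\rangle\langle a|$. Since $Y$ commutes with $U^{\otimes n}$ for every unitary $U$, the operator $\Phi(e^{-itY})$ commutes with every unitary that commutes with $\rho$. It is therefore diagonal in the basis $|a\rangle$. Its entry at $a$ is $\mathbb Ee^{-ity}$, where $y$ is the result of measuring $Y$ on $|a\rangle\langle a|\otimes\rho^{\otimes N}$.

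For distinct copies $v,w$, we have $\Phi(S_{0v})=\rho$, $\Phi(S_{0v}S_{0w})=\rho^2$ and $S_{0v}^2=I$. Hence $\mathbb Ey=\lambda_a$ and $\mathrm{Var}\,y=(1-\lambda_a^2)/N$. By (A1),

$$
\|\Phi(e^{-itY})-e^{-it\rho}\|\le\frac{t^2}{2N}. \tag{A2}
$$

Now let $W$ be a random unitary on the copies and any other system. Let $\mathcal E$ be the channel obtained by discarding the copies, and let $\mathcal U$ be conjugation by a unitary $U$. We claim that

$$
\tfrac12\|\mathcal E-\mathcal U\|_\diamond\le2\|C-U\|,\qquad C=\Phi(\mathbb EW). \tag{A3}
$$

If $W=W_x$ with probability $P_x$, then $\sum_x\sqrt{P_x}\,W_x|\Psi\rangle|x\rangle$ is a Stinespring isometry of $\mathcal E$. Projecting the environment onto $|\Psi\rangle\sum_x\sqrt{P_x}|x\rangle$ shows that $C$ is one Kraus operator of $\mathcal E$.

Take a pure input $|\psi\rangle$, possibly including a reference, and put $|\phi\rangle=U|\psi\rangle$ and $|\phi'\rangle=C|\psi\rangle$. The traceless operator $|\phi\rangle\langle\phi|-\mathcal E(\psi)$ has at most one positive eigenvalue. Half its trace norm thus equals its largest eigenvalue. Since $\mathcal E(\psi)\succeq|\phi'\rangle\langle\phi'|$, that eigenvalue is at most

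$$
\big\||\phi\rangle\langle\phi|-|\phi'\rangle\langle\phi'|\big\|\le2\|\phi-\phi'\|\le2\|C-U\|.
$$

This proves (A3). Combining it with (A2) proves the lemma. ∎

### B. Circuits for permutations

A Boolean circuit of bounded fan-in and fan-out can be run coherently and uncomputed with constant-factor overhead in size and depth.

*Sorting.* The network of [19] sorts $n$ keys with $O(\log n)$ layers of comparators. For keys of $O(\log n)$ bits, let each comparator read the bits from the most significant down. It carries one of three states: equal so far, smaller, or larger. The cell for bit $i$ in layer $l$ depends only on cells for bit $i$ in layer $l-1$ and on the cell for bit $i-1$ of the same comparator. Sorting therefore has depth $O(\log n)$ and size $O(n\log^2n)$.

*Composition.* Sorting the pairs $(g(v),v)$ gives the table of $g^{-1}$. Sorting the pairs $(g^{-1}(w),f(w))$ then gives the table of $f\circ g$. Here $f$ may be any table with $O(\log n)$-bit entries. A binary tree computes $\pi=g_m\cdots g_1$ with $O(mn\log^2n)$ gates in depth $O(\log m\log n)$.

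*Routing.* Sort the keys $\pi(v)$ and record whether each comparator exchanged its inputs. Copy every such bit $q$ times, in depth $O(\log q)$. Running the same network on the registers with controlled swaps applies $R(\pi)$, and running it backwards applies $R(\pi)^{-1}$. This takes $O(qn\log n)$ gates. Finally, uncompute all work qubits.

*Fan-out.* With fan-out, parity and OR have exact constant-depth circuits of polynomial size [20]. So does every polynomial-size disjunction of conjunctions, which includes the composition of two tables.

To route, let $x_v$ be the content of register $v$. XOR $\bigoplus_v[\pi(v)=w]x_v$ into a fresh register $x'_w$. Then clear $x_v$ by XORing $\bigoplus_w[\pi(v)=w]x'_w$ into it, and exchange the two sets of registers. This has constant depth, which completes the proof of Lemma 3. ∎

*Sampling.* A fixed distribution on $L$ outcomes can be sampled exactly as follows. Prepare independent bits, where bit $i$ is 1 with the probability of outcome $i$ conditioned on no earlier outcome. Output the position of the first 1. This takes $O(L\log L)$ gates in depth $O(\log L)$, or polynomial size and constant depth with fan-out.

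### C. Derivations for the first strategy

*Error.* By Lemma 2, the outcome bits are uniform and independent of $r_1,\dots,r_k$. Let $\kappa_l$ be the product of the byproducts of the first $l-1$ layers. Transpositions in one layer commute. By (2), layer $l$ therefore acts as partial swaps along the matching $\kappa_l^{-1}M_{r_l}\kappa_l$.

Let $v_l$ be the partner of register $0$ in this matching. Condition on all outcome bits and on $r_1,\dots,r_{l-1}$. Then $\kappa_l$ is fixed, and $M_{r_l}$ pairs $\kappa_l(0)$ with a uniformly random other register. Hence $v_l$ is uniform on $\{1,\dots,N\}$.

Write layer $l$ as $B_l\,e^{-i\delta S_{0v_l}}$, where $B_l$ is the product of its partial swaps between copies. Put $B_{<l}=B_{l-1}\cdots B_1$. A final unitary on the copies does not change the output. Multiplying the circuit on the left by $(B_k\cdots B_1)^\dagger$, we may replace it by

$$
W=W_k\cdots W_1,\qquad W_l=B_{<l}^\dagger\,e^{-i\delta S_{0v_l}}B_{<l}.
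$$

Under the conditioning above, $B_{<l}$ is fixed. It is a linear combination of permutations of the copies, so it commutes with $Y$. The conditional mean of $W_l$ is therefore $\cos\delta-iY\sin\delta$. Averaging the layers from last to first gives the exact identity

$$
\mathbb EW=(\cos\delta-iY\sin\delta)^k.
$$

For $y\in[-1,1]$, apply (A1) to a random sign with mean $y$. This gives $|\cos\delta-iy\sin\delta-e^{-i\delta y}|\le\delta^2/2$. Both terms being compared have modulus at most one, so

$$
\|\mathbb EW-e^{-itY}\|\le k\delta^2/2=t^2/(2k).
$$

Lemma 1 now gives (3).

*Cost.* Sample each $r_l$ as in Supplement B. The matching $M_r$ is the conjugate of $M_N$ by the cyclic shift of the copies by $r$. Each layer is thus a product of three permutations: a shift, the selected transpositions of $M_N$, and the inverse shift.

Their tables take $O(N\log N)$ gates and depth $O(\log N)$, or constant depth with fan-out. Two applications of Lemma 3, each with $3k$ tables, complete the proof of Theorem 1. ∎

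### D. Derivations for the second strategy

In this section, a circuit implements $U$ *within $\eta$* if it is $\eta$-close in operator norm to $U$ with all work qubits returned to zero, on inputs whose work qubits are zero. Such errors add under composition and bound the channel error.

We use the following result on Suzuki's formula of even order $p$ [21, 22]. For a fixed number of Hermitian operators $F_a$, the formula $\mathcal S_p(\delta)$ is a product of a constant number of factors $e^{-i\delta'F_a}$. Each $\delta'$ is a fixed multiple of $\delta$ with $|\delta'|\le|\delta|$, and

$$
\big\|\mathcal S_p(\delta)-e^{-i\delta\sum_aF_a}\big\|\le C_p|\delta|^{p+1}\sum_{a_1,\dots,a_{p+1}}\big\|[F_{a_{p+1}},\dots,[F_{a_2},F_{a_1}]\dots]\big\|. \tag{D1}
$$

*The short step.* Fix $D\ge1$ and an even $p\ge2$. Constants below depend on these two numbers.

Let $K\ge3$ be odd. Place a register of $O(\log K)$ qubits at each point of $\mathbb Z_K^D$, and reserve one basis state as a blank. Let $\hat S_{vw}$ equal $S_{vw}$ when neither register is blank, and zero otherwise.

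The gate $e^{-i\phi\hat S_{vw}}$ costs $O(\log K)$ elementary gates. A coherent SWAP test writes the eigenvalue of $S_{vw}$ on one qubit. That qubit is rotated by $e^{-i\phi\sigma_z}$ if neither register is blank, and the test is undone.

A *$j$-block* is a set of $K^j$ points that share their last $D-j$ coordinates. Define

$$
H_j=K^{-j}\sum_{\{v,w\}\text{ in a common }j\text{-block}}\hat S_{vw}.
$$

Thus $H_0=0$, and $H_D$ couples all pairs.

**Lemma 4.** For $0\le j\le D$ and $|\delta|\le K^{-2}$, the unitary $e^{-i\delta H_j}$ can be implemented within $O(K^{D-p})$ by $K^D\,\mathrm{polylog}\,K$ gates in depth $O(\log^2K)$.

*Proof.* The case $j=0$ is trivial. Assume the claim for some $j<D$.

*Step 1: an average that gives $H_{j+1}$.* A *line* is a set of $K$ points that differ only in coordinate $j+1$. Give each line a $K$-level ancilla in the uniform state $|\xi\rangle$. Let $V$ shift the registers of each line cyclically by the value of its ancilla.

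Let $L$ be the sum, over all lines and $1\le a\le(K-1)/2$, of $\hat S$ between positions $a$ and $-a$ of the line. Put

$$
A=V^\dagger H_jV,\qquad B=K^{-j}V^\dagger LV.
$$

The expectation of $A+B$ in the ancilla states is an average over independent uniform shifts. It equals $H_{j+1}$, as the following three cases show.

- Two distinct lines in one $(j+1)$-block are joined in $H_j$ by $K$ pairs of weight $K^{-j}$. The shifts spread this weight evenly over their $K^2$ pairs, giving $K^{-j-1}$ to each.
- A pair inside one line does not occur in $A$. Since $K$ is odd, it occurs in $B$ for exactly one of the $K$ shifts. It also receives weight $K^{-j-1}$.
- Lines in different $(j+1)$-blocks are not coupled.

*Step 2: keeping the ancillas in their initial state.* We average over phase kicks, as in dynamical decoupling [23]. Let $\hat n=\sum_{\text{lines}}(I-|\xi\rangle\langle\xi|)$ and $Q=e^{2\pi i\hat n/3}$, and set

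$$
F=\frac13\sum_{b=0}^2Q^b(A+B)Q^{-b}. \tag{D2}
$$

Every term of $A+B$ acts on at most two ancillas, so it changes $\hat n$ by at most two. The average cancels changes by $\pm1$ and $\pm2$. Hence $F$ commutes with $\hat n$. By Step 1, it acts as $H_{j+1}$ on the subspace $\hat n=0$.

*Step 3: the product formula.* Apply $\mathcal S_p(\delta)$ to the six summands in (D2). Regard each line, together with its ancilla, as one site. Both $V$ and $Q$ are tensor products over sites. Each summand is therefore a sum of terms on at most two sites. The terms touching a given site have total norm at most $K$, because a line has $K$ registers and each has fewer than $K^j$ partners in $H_j$.

There are $K^{D-1}$ sites, and a nonzero nested commutator of $i$ terms touches at most $i+1$ of them. Each commutator in (D1) thus has norm at most

$$
K^D\prod_{i=1}^p2(i+1)K=O(K^{D+p}).
$$

For $|\delta|\le K^{-2}$, the error of the formula is $O(K^{D-p})$.

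*Step 4: the circuit.* Every factor is a conjugate, by $Q^bV^\dagger$, of either $e^{-i\delta'H_j}$ or $e^{-i\delta'K^{-j}L}$, with $|\delta'|\le|\delta|$. The first is supplied by induction. The second is one layer of two-register gates.

The state $|\xi\rangle$ is prepared exactly, bit by bit, with $O(\log^2K)$ gates. Each bit is rotated according to whether the higher bits agree with those of $K$. This preparation and its inverse also implement $Q$.

For $V$, each ancilla bit controls a cyclic shift by a power of two. Such a shift consists of two layers of disjoint swaps, once the control has been copied in depth $O(\log K)$. Thus $V$ has depth $O(\log^2K)$ and $K^D\,\mathrm{polylog}\,K$ gates.

Only a constant number of factors occurs at each of the $D$ levels, so the bounds follow. ∎

*The uniform superposition of tables.* We use the sorting method of [24]. Prepare $n$ keys $y_v$, each in a uniform superposition over $2^b$ values. Compute the sorted list $y^\uparrow$ and the rank table $g$. Then erase the keys using $y_v=y^\uparrow_{g(v)}$.

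When the keys are distinct, this is a bijection onto pairs of an increasing list and a permutation. On that subspace, the result is a product state whose second factor is uniform over $S_n$. A collision has probability at most $n^22^{-b}$. Thus $b=O(\log n)$ gives any fixed inverse-polynomial error in norm. By Supplement B, the cost is $n\,\mathrm{polylog}\,n$ gates and depth $O(\log n)$.

*Proof of Theorem 2.* Choose $D>2/\gamma$ and $p=4D+4$. Let $K$ be the least odd integer at least $\max\{K_0,n^{1/D}\}$, for a constant $K_0\ge3$ fixed below. Then $n\le K^D=O(N)$. Set

$$
m=\big\lceil|t|K^{D+2}/N\big\rceil.
$$

Since $1\le|t|\le N$, we have $m=O(|t|N^{2/D})$ and $m\le K^{D+2}$.

Place the entries of each table on $n$ points of its own grid, and leave the other points blank. On such states, (4) equals $e^{-i\delta H_D}$ with $\delta=tK^D/(Nm)$. As $|\delta|\le K^{-2}$, Lemma 4 applies. Prepare each table within $K^{D-p}$ as well.

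The whole circuit then differs from the ideal one by

$$
O(mK^{D-p})=O(K^{-2D-2}).
$$

For a large enough $K_0$, this is at most $N^{-2}$. By (5) and Lemma 1, the ideal circuit has error at most $t^2/N$. The choice of $N$ gives $t^2\le\epsilon(N-1)$, and hence also $\epsilon\ge1/N$. Therefore

$$
\frac{t^2}N+\frac1{N^2}\le\epsilon-\frac\epsilon N+\frac1{N^2}\le\epsilon.
$$

The $m$ preparations and short steps run in parallel. Together with Lemma 3, the gate count is $mN\,\mathrm{polylog}\,N+O(qN\log N)$, whose first term is $O(|t|N^{1+\gamma})$. Since $\log m=O(\log N)$, the depth is $O(\log^2N+\log q)$. ∎

### E. Bounds on the depth

*Proof of Theorem 3.* In depth $\Delta$, the first output qubit depends on at most $M=2^\Delta$ input qubits. Take

$$
\rho=\rho_\beta\otimes|0\rangle\langle0|^{\otimes(q-1)},\qquad\rho_\beta=(I+\beta\sigma_z)/2.
$$

The target unitary rotates the first qubit by the angle $t\beta$ if all other system qubits are $0$. Otherwise it acts trivially.

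For $\beta=\pi/t$, it sends $|+\rangle$ to $|-\rangle$ in the first case and fixes $|+\rangle$ in the second. Since $\epsilon<1/2$, the first output qubit depends on all $q$ system qubits. Thus $M\ge q$.

The light cone also defines a one-qubit protocol that uses at most $M$ copies of $\rho_\beta$. We apply the discrimination argument of [3]. Repeat the protocol $J=\lfloor1/(4\epsilon)\rfloor$ times on $|+\rangle$, and compare $\beta=0$ with $\beta=\pi/(Jt)$. The two outputs have trace distance at least $1-2J\epsilon\ge1/2$.

The squared fidelity of $\rho_0$ and $\rho_\beta$ is $(1+\sqrt{1-\beta^2})/2\ge1-\beta^2/2$. The squared trace distance between $JM$ copies of each is therefore at most $JM\beta^2/2$. It follows that

$$
M\ge\frac{Jt^2}{2\pi^2}\ge\frac{t^2}{16\pi^2\epsilon}.\qquad∎
$$

*Proof of Theorem 4, from 2 to 1.* Use the first strategy with $N=k$ the least odd integer at least $4s^3$. Its error is at most $1/(2s)$. Apart from the table products, it has depth $O(\log s)$, or constant depth with fan-out.

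After padding, each product is an instance of $\mathrm{PERM}_{3k}$. Parallel repetition $O(\log s)$ times and bitwise majority reduce the failure probability of the assumed circuit to $(16s)^{-2}$. These majorities have polynomial-size truth tables.

Run the circuit on a copy of its input, XOR the answer into a target, and reverse the computation. On each valid basis input, this is within $1/(8s)$ of exact evaluation. The original input is preserved, so the same bound holds on superpositions. Four evaluations compute and erase the two products. They add error at most $1/(2s)$, and the depth is $O(\Delta(3k))=O(\Delta(s))$.

*From 1 to 2.* Given $g_1,\dots,g_s$, use basis states $|l,v\rangle$ with $0\le l\le s$ and $v$ one of the $s$ points. Let $P$ project onto their span. Put $J_l=\frac12\sqrt{l(s+1-l)}$, and define

$$
H=\sum_{l=1}^s\sum_vJ_l\big(|l,g_l(v)\rangle\langle l-1,v|+\text{h.c.}\big).
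$$

On the span of the states $|l,g_l\cdots g_1(v)\rangle$ with $v$ fixed, $H$ is the $x$-component of a spin $s/2$. As in perfect state transfer [25], $e^{-i\pi H}$ sends $|0,v\rangle$ to $|s,g_s\cdots g_1(v)\rangle$ up to a phase.

With $|e_{l,v}\rangle=(|l-1,v\rangle+|l,g_l(v)\rangle)/\sqrt2$, we have

$$
H+(s+1)P=\sum_{l\ge1,\,v}2J_l|e_{l,v}\rangle\langle e_{l,v}|+\sum_{l\ge0,\,v}(s+1-J_l-J_{l+1})|l,v\rangle\langle l,v|.
$$

All weights are nonnegative and independent of the input. Their sum is $\Lambda=s(s+1)^2$. Thus $\rho=(H+(s+1)P)/\Lambda$ is a state on $O(\log s)$ qubits.

To prepare it, sample one term as in Supplement B. For a term $|e_{l,v}\rangle$, take a qubit $b$ in $|+\rangle$ and write $(l-1+b,\,g_l^b(v))$ into the output. Then erase $b$ by comparing the first entry with $l$. Polynomially many copies can be prepared this way in depth $O(\log s)$, or in constant depth with fan-out.

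Apply statement 1 with $t=\pi\Lambda$ and size parameter $\lceil\pi\Lambda\rceil$, for all $s$ starting points in parallel. Each run fails with probability at most $1/(3s)$. All entries of the product are therefore correct with probability at least $2/3$. ∎

### F. Derivations for the applications

*Proof of Corollary 5.* Choose the parameters of Theorem 2 for $t=T$. Run the second strategy for $e^{-izZ/N}$ on all registers. Then run it for $e^{izZ'/N}$ on the copies alone.

The clock value $z$ enters only through the angles of the gates $e^{-i\phi\hat S_{vw}}$, and each angle is proportional to $z$. Give every such gate its own coherent copy of the $O(\log N)$ clock bits. Use one controlled rotation per bit, and uncompute the copies at the end. The depth and gate bounds are unchanged.

By Lemma 2, the final ancilla state of the ideal circuit does not depend on $z$. That circuit therefore applies $W=\sum_z|z\rangle\langle z|\otimes e^{-izY}$. Applying (A2) to each block, and then (A3), bounds its error by $T^2/N$. After increasing $K_0$, the two rounds add at most $N^{-2}$, as before. ∎

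*Proof of Theorem 6.* Discarding the sign qubit of $\chi$ gives $\omega=\omega_++\omega_-$. Set

$$
\mu=\Big(\frac{\epsilon}{6t^2}\Big)^2,\qquad f(x)=\min\{1,x/\mu\},\qquad\Pi=f(\omega).
$$

*Step 1: $\Pi$ almost commutes with $H$.* Since $\omega_\pm^2\preceq\omega_\pm\preceq\omega$,

$$
\|\omega_\pm(I-\Pi)\|^2\le\max_{0\le x\le1}x(1-f(x))^2\le\mu.
$$

Hence $\|[H,\Pi]\|\le2\|H(I-\Pi)\|\le4\sqrt\mu$. The first-order product formula bound [22] gives

$$
\big\|e^{it\Pi}e^{-it(\Pi+H)}-e^{-itH}\big\|\le\tfrac12t^2\|[H,\Pi]\|\le\epsilon/3. \tag{F1}
$$

*Step 2: preparing $\Pi-\omega$.* Define $a(x)=\min\{1,\mu/x\}-\mu$ on $[0,1]$, with $a(0)=1-\mu$. This function takes values in $[0,1]$ and is $1/\mu$-Lipschitz. It satisfies

$$
\omega\,a(\omega)=\mu(\Pi-\omega).
$$

Take one copy of $\omega$ and run phase estimation on it with a $T$-level clock, using further copies. Clip the estimate $\hat x$ to $[0,1]$, and accept with probability $a(\hat x)$.

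On an eigenvector with eigenvalue $x$, ideal phase estimation has $\Pr[|\hat x-x|>\nu]=O(1/(T\nu))$ [18]. Thus $\mathbb E|\hat x-x|=O(T^{-1/2})$. The unnormalized accepted state is then within $O(T^{-1/2}/\mu)$ of $\mu(\Pi-\omega)$ in trace norm.

Put $\zeta=\epsilon\mu/(18t)$. Choose $T=O((\mu\zeta)^{-2})$ large enough, and use Corollary 5 with error $\zeta/4$. The total trace-norm deviation is then at most $\zeta$.

The cost is $\mathrm{poly}(t/\epsilon)$ copies and depth $O(\log^2(t/\epsilon)+\log q)$. Here the Fourier transform has depth $O(\log T)$. The acceptance bit is selected, also in depth $O(\log T)$, from $T$ independently prepared biased bits.

*Step 3: two flagged states.* Prepare states $\Gamma_1$ and $\Gamma_2$, each with a classical accept flag. For both, run Step 2 with probability $1/3$. In addition:

- For $\Gamma_1$, with probability $2\mu/3$, take a copy of $\chi$ and accept if its sign qubit is $0$.
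- For $\Gamma_2$, with probability $\mu/3$, take a copy of $\omega$ and accept.

Reject in all remaining cases. The accepted blocks are within $\zeta$ of

$$
\tfrac\mu3(\Pi-\omega+2\omega_+)=\tfrac\mu3(\Pi+H)\qquad\text{and}\qquad\tfrac\mu3\Pi,
$$

respectively. Independent copies of both states can be prepared in parallel.

*Step 4: evolution.* Append a flag in the accept state to the system. By Theorem 2, with error $\epsilon/6$ each time, evolve under $\Gamma_1$ for time $3t/\mu$ and then under $\Gamma_2$ for time $-3t/\mu$.

Both states are block diagonal in the flag. The exact evolutions therefore preserve the flag and act on the system through the accepted blocks. They are within $3t\zeta/\mu=\epsilon/6$ of $e^{-it(\Pi+H)}$ and $e^{it\Pi}$, respectively.

Together with (F1), the total error is at most $4(\epsilon/6)+\epsilon/3=\epsilon$. All parameters are polynomial in $t/\epsilon$, which gives the stated cost. ∎

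## References

1. J. Preskill, Quantum **2**, 79 (2018).
2. S. Lloyd, M. Mohseni and P. Rebentrost, Nat. Phys. **10**, 631 (2014).
3. S. Kimmel, C. Y.-Y. Lin, G. H. Low, M. Ozols and T. J. Yoder, npj Quantum Inf. **3**, 13 (2017).
4. B. Go, H. Kwon, S. Park, D. Patel and M. M. Wilde, arXiv:2412.02134.
5. S. Senge, arXiv:2612.01141, Sec. 10.19.9.
6. K. Li, *Towards a NISQ algorithm to simulate Hermitian matrix exponentiation*, arXiv:2105.13610.
7. K. Wada, J. Kato, H. Harada and N. Yamamoto, arXiv:2509.14791.
8. J. M. Martyn, Z. M. Rossi, K. Z. Cheng, Y. Liu and I. L. Chuang, arXiv:2409.19043.
9. N.-H. Chia, K.-M. Chung, Y.-C. Hsieh, H.-H. Lin, Y.-T. Lin and Y.-C. Shen, arXiv:2305.12444.
10. B. Nehoran, J. Slote and H. Yuen, arXiv:2609.40351.
11. A. Anshu and Q. T. Nguyen, *A simple proof of unitary parallelization via port-based teleportation*, arXiv:2610.30761.
12. D. Browne, E. Kashefi and S. Perdrix, in Proc. TQC 2010.
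13. D. Gottesman and I. L. Chuang, Nature **402**, 390 (1999).
14. A. W. Harrow, Ph.D. thesis, MIT (2005).
15. E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019).
16. S. A. Cook and P. McKenzie, J. Algorithms **8**, 385 (1987); N. Immerman and S. Landau, Inf. Comput. **116**, 103 (1995).
17. D. Grier and L. Schaeffer, in Proc. STOC 2020.
18. R. Cleve, A. Ekert, C. Macchiavello and M. Mosca, Proc. R. Soc. A **454**, 339 (1998).
19. M. Ajtai, J. Komlós and E. Szemerédi, Combinatorica **3**, 1 (1983).
20. P. Høyer and R. Špalek, Theory Comput. **1**, 81 (2005); Y. Takahashi and S. Tani, Comput. Complex. **25**, 849 (2016).
21. M. Suzuki, J. Math. Phys. **32**, 400 (1991).
22. A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, Phys. Rev. X **11**, 011020 (2021).
23. L. Viola, E. Knill and S. Lloyd, Phys. Rev. Lett. **82**, 2417 (1999).
24. D. W. Berry *et al.*, npj Quantum Inf. **4**, 22 (2018).
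25. M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).
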